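\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\al}{\alpha}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{{\mathbb P}}
\numberwithin{equation}{section}

\begin{document}

\title[Arctic curves by comparison with Cauchy determinants]{Arctic curves of the Reflecting Six Vertex and Twenty Vertex models by comparison with Cauchy determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Di Francesco's Tangent Method formulas for the arctic curves of the Six Vertex model with a reflecting boundary and of the Twenty Vertex model on a quadrangle, in the whole Disordered regime. The main step traps the one-point function, at every finite size, between two explicit products whose ratio does not depend on the size.
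\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Arctic phenomenon}

Large random tilings and ice configurations with domain wall boundaries freeze near the corners of their domain. In the scaling limit the frozen regions are bounded by an arctic curve, the classical example being the circle of the Aztec diamond \cite{JPS}. For the Six Vertex (6V) model on a square, the curve was predicted by Colomo and Pronko \cite{CP} and recovered by the Tangent Method of Colomo and Sportiello \cite{CS}. It was proved by Aggarwal \cite{Agg} for uniform weights, and recently by Liao and Zhang \cite{LZ} for $c\geq\max(a,b)$; see also the announcement \cite{Buf}.

On the square, the partition function is a Hankel determinant, and boundary observables can be studied with orthogonal polynomials \cite{GL,LZ}. With a reflecting boundary the determinant is no longer Hankel. As noted in \cite{BL}, the same approach would then call for asymptotics of biorthogonal polynomials.

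Following the special cases \cite{DFL,PR}, Di Francesco \cite{DF} computed the Tangent Method curves of the reflecting boundary model (called 6V'), of the Twenty Vertex (20V) model with the boundary conditions DWBC3, and of domino tilings of the Aztec triangle. We know of no other derivation at general weights; \cite{LZ} lists both vertex models among its future directions. The purpose of this note is to prove these results by a shorter route.

\subsection{Arctic curves and the Tangent Method}

The Tangent Method consists of a computation and a hypothesis. One moves the endpoint of the outermost path away from the domain, and computes where this path most likely leaves the domain. The exit point and the endpoint define a line. The hypothesis is that the envelope of these lines is the arctic curve. The theorems of \cite{DF} give the outcome of the computation, and this is what we prove. As in \cite{DF}, the hypothesis itself is not addressed.

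The computation in \cite{DF} starts from two Desnanot--Jacobi recursions. An exponential ansatz turns them into a Liouville equation and a first order equation. These are solved using the free energy of Ribeiro and Korepin \cite{RK} and singular limits, exchanged with the limit of large size. The slopes then come from saddle-point systems of four (6V') and five (20V) algebraic equations.

We replace this with two observations. First, the kernel of the determinant is an integral against a weight $\mu_0(t)$ which satisfies, with $\eta$ the crossing parameter and $\delta=\frac\pi2-\eta$,
$$\frac{1}{\mu_0(t)\sinh\delta t}=\coth\eta t+\coth\delta t .$$
This function decreases, and its product with $t$ increases. The weights $1/\sinh\delta t$ and $t/\sinh\delta t$ produce the Cauchy kernel and its square, for which the one-point function is an explicit product. The FKG inequality places the true one-point function between the two. Second, the single path problem is solved by Ptolemy's identity for sines. We need no free energy, differential equation or saddle-point system, and no asymptotic form is assumed.

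Several ingredients are borrowed. Integral representations of this kind go back to Zinn-Justin \cite{ZJ}. The closest earlier argument is that of \cite{LZ}, where the weight for the square domain is compared with a solvable one, by a pointwise estimate and orthogonal polynomials rather than by monotonicity. Correlation inequalities for ordered eigenvalues are classical \cite{KR}, and our use of them is in the spirit of Markov's theorem on zeros of orthogonal polynomials under a monotone change of weight. Reading the Tangent Method through exponential tilting is also standard; compare \cite{CS,LZ}.

\subsection{Outline of the paper and main results}

Section \ref{secmodels} defines the models and reduces the Tangent Method to two estimates of generating functions. Sections \ref{sec6v}, \ref{sec20v} and \ref{secdt} prove these estimates for the 6V' model, the 20V model and the Aztec triangle. The two-sided bound is Theorem \ref{sandwich}. The curves are given in Theorems \ref{thm6v}, \ref{thm20v} and \ref{thmdt}, which correspond to Theorems 4.15--4.16, 5.3--5.4 and 6.2 of the arXiv version of \cite{DF}. We do not revisit the square domain, which \cite{DF} recalls as a known case.

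The only facts about the models that we quote are three exact identities at finite size, which \cite{DF} also takes from earlier work. They are the determinant formula \eqref{tsu} and the relations \eqref{rel20} and \eqref{reldt}.

\section{Models, Paths and the Tangent Method}\label{secmodels}

\subsection{The models}

\subsubsection{Parameters}
The models depend on a crossing parameter $0<\eta<\frac\pi2$ and on spectral parameters $u,v$. We set
$$\delta=\frac\pi2-\eta,\qquad \al=\frac{\pi}{2\delta},\qquad c=\sin2\eta,\qquad \sigma=v+\frac\pi2,\qquad s_*=\delta-|u| .$$
The Disordered regime is $|\sigma|<s_*$. For the 20V model one also requires $u>0$. Let $(\theta_1,\theta_2,\theta_3)=(\delta+u,\delta-u,\sigma)$, and define the following functions of a variable $s$:
$$a_i=\sin(\theta_i-s+2\eta),\qquad b_i=\sin(\theta_i-s),\qquad r_i=\frac{b_i}{a_i},\qquad N_i=a_ib_i .$$
They are positive for $|s|<s_*$ if $i=1,2$, and on $J=(-s_*,\sigma)$ if $i=3$. With a prime for $d/ds$,
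\begin{equation}\label{logr}
(\log r_i)'=-c/N_i .
\end{equation}
The parameter of \cite{DF} is $\xi=s-\sigma$, and $s\in J$ means $\eta+|u|-v-\pi<\xi<0$.

The vertex weights are built from the constants $a_{ij}=a_i(\theta_j)$ and $b_{ij}=b_i(\theta_j)$, $i<j$. Ptolemy's identity
\begin{equation}\label{ptolemy}
\sin x_1\sin x_2+\sin x_3\sin(x_1+x_2+x_3)=\sin(x_1+x_3)\sin(x_2+x_3),
\end{equation}
applied to two orderings of $(\theta_i-\theta_j,\theta_j-s,2\eta)$, gives
\begin{equation}\label{two}
b_{ij}b_j+c\,a_i=a_{ij}a_j,\qquad c\,b_j+b_{ij}a_i=a_{ij}b_i .
\end{equation}

\subsubsection{6V' model}
The vertices are the integer points $(x,y)$ with $1-n\leq x\leq0$ and $1\leq y\leq 2n-1$. A configuration is a family of $n$ paths with right and down steps, which may touch but neither cross nor share an edge. The paths enter from the left on the odd rows, and one leaves at the bottom of each column. Let $i=1$ on odd rows and $i=2$ on even rows. A vertex has weight $a_{i3}$ if it carries zero or two paths, $b_{i3}$ if a single path goes straight through it, and $c$ if a single path turns there.

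\subsubsection{20V model with DWBC3}
Now $1-n\leq x\leq 0$ and $1-x\leq y\leq 2n-1$. The steps are $(1,0)$, $(1,-1)$, $(0,-1)$, which we call directions $1,2,3$. The $n$ paths enter the first column horizontally, and one leaves vertically at the bottom of each column. Set
\begin{gather*}
\omega_0=a_{12}a_{13}a_{23},\quad \omega_1=a_{12}b_{13}b_{23},\quad \omega_2=c\,a_{12}b_{13},\quad \omega_3=b_{12}a_{13}b_{23}+c^3,\\
\omega_4=c\,a_{12}a_{23},\quad \omega_5=c\,b_{13}a_{23},\quad \omega_6=b_{12}b_{13}a_{23},\qquad
\Omega=\frac1{\omega_0}\begin{pmatrix}\omega_6&\omega_5&\omega_4\\ \omega_5&\omega_3&\omega_2\\ \omega_4&\omega_2&\omega_1\end{pmatrix}.
\end{gather*}
An empty vertex has weight $\omega_0$. A single path arriving in direction $i$ and leaving in direction $j$ gives the weight $\omega_0\Omega_{ij}$. The remaining weights are fixed by invariance under the exchange of occupied and empty edges. For both models these are the weights of \cite{DF}, up to normalization.

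\subsection{The Tangent Method}

Exactly one path enters the last column $x=0$. Let $Z_{n,k}$ be the partition function of the other columns when this path arrives at height $k$.

Let $Y_{k,\ell}$ be the partition function of a single path in an otherwise empty lattice, which arrives horizontally at $(0,k)$ and ends with a vertical step at $(\ell,0)$. Each visited vertex of positive height contributes its weight divided by the weight of the empty vertex. When the endpoint is moved to $(\ell,0)$, the exit height $k$ has the law
\begin{equation}\label{law}
Z_{n,k}Y_{k,\ell}/\Sigma_{n,\ell},\qquad \Sigma_{n,\ell}=\sum_k Z_{n,k}Y_{k,\ell}.
\end{equation}

We say that a sequence of random variables \emph{concentrates} at $\beta$ if, for each $\epsilon>0$, the probability of a deviation from $\beta$ larger than $\epsilon$ decays exponentially in $n$.

\begin{defn}\label{deftm}
The Tangent Method \emph{yields the lines} $y+A(s)x=B(s)$, $s\in J$, if:
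\begin{enumerate}
\item[(i)] $\lambda=B/A$ is a bijection from $J$ onto $(0,\infty)$;
\item[(ii)] whenever $\ell_n/n\to\lambda(s)$, the ratio $k/n$ concentrates at $B(s)$ under the law \eqref{law} with $\ell=\ell_n$.
\end{enumerate}
The predicted North-East (NE) branch of the arctic curve is then their envelope
\begin{equation}\label{envelope}
x=X(s)=\frac{B'}{A'},\qquad y=Y(s)=B-A\,\frac{B'}{A'} .
\end{equation}
\end{defn}

By (ii), the most likely exit height is $nB(s)+o(n)$. Moreover (ii) survives multiplication of the weights in \eqref{law} by factors that are $e^{o(n)}$ uniformly in $k$. Conventions about the weight of the junction vertex, or about the direction of arrival there, therefore do not matter.

Below, $\asymp$ means that the ratio of the two sides lies between two positive constants, which may depend on $s$ but not on $n,k,\ell$. The symbol $C_n$ denotes a positive number independent of $s$.

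\begin{lemma}\label{chernoff}
Let $T,G$ be positive analytic functions on an open interval, with $T'<0$. Let $W_{n,m}\geq0$ satisfy $\sum_mW_{n,m}T^m\asymp C_nG^n$ for each $s$. Then $\beta=(\log G)'/(\log T)'$ is non-increasing in $s$, and $m/n$ concentrates at $\beta(s)$ under the law proportional to $W_{n,m}T(s)^m$.
\end{lemma}

\begin{proof}
As a function of $\log T$, $\log G$ is a limit of convex functions. This gives the monotonicity. Next choose $s_1$ near $s$ with $T(s_1)=e^hT(s)$. The mean of $e^{hm}$ is $\asymp(G(s_1)/G(s))^n=e^{n(\beta h+O(h^2))}$. Apply Markov's inequality with small $h$ of either sign.
\end{proof}

\begin{prop}\label{tm}
Let $T,z,G$ be positive analytic functions on $J$ with $T',z'<0$. Assume:
\begin{enumerate}
\item[(H1)] $\sum_kZ_{n,k}T^k\asymp C_nG^n$ for each $s\in J$.
\item[(H2)] $\sum_\ell Y_{k,\ell}z^\ell\asymp T^k$ for each $s\in J$.
\item[(H3)] As $s\to\sigma$, $(\log G)'$ stays bounded and $(\log z)'\to-\infty$. As $s\to-s_*$, $z$ stays bounded and $G\to\infty$.
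\end{enumerate}
Then the Tangent Method yields the lines with
\begin{equation}\label{AB}
A=\frac{(\log z)'}{(\log T)'},\qquad B=\frac{(\log G)'}{(\log T)'} .
\end{equation}
\end{prop}

\begin{proof}
Let $\PP_s$ be the law on pairs $(k,\ell)$ proportional to $Z_{n,k}Y_{k,\ell}z(s)^\ell$. By (H2), its $k$-marginal is within constant factors of the law proportional to $Z_{n,k}T^k$. By (H1) and (H2), $\sum_\ell\Sigma_{n,\ell}z^\ell\asymp C_nG^n$. Lemma \ref{chernoff}, applied twice, shows that $k/n$ concentrates at $B$, that $\ell/n$ concentrates at $\lambda=(\log G)'/(\log z)'$, and that $\lambda$ is non-increasing.

By (H3), $\lambda\to0$ as $s\to\sigma$. Also $\lambda$ is unbounded as $s\to-s_*$, since otherwise $G$ would stay bounded. A non-constant monotone analytic function is strictly monotone, so (i) holds.

The law \eqref{law} is $\PP_s$ conditioned on $\ell=\ell_n$. For (ii) it is therefore enough to show that $\PP_s(\ell=\ell_n)=e^{-o(n)}$. Take $s_1>s$ in $J$ and put $\epsilon=\lambda(s)-\lambda(s_1)>0$. For large $n$, $\ell$ lies in $[\ell_n-2\epsilon n,\ell_n]$ with $\PP_{s_1}$-probability at least $\frac12$. Some value in this interval thus has probability at least $1/(4\epsilon n+2)$. Adding a horizontal step at the start of a path shows that $Y_{k,\ell+1}\geq\gamma Y_{k,\ell}$ for a constant $\gamma>0$. Hence
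$$\PP_{s_1}(\ell=\ell_n)\geq\frac{\min(1,\gamma z(s_1))^{2\epsilon n}}{4\epsilon n+2}.$$
Changing the parameter from $s_1$ back to $s$, we get
$$\liminf_{n\to\infty}\frac1n\log\PP_s(\ell=\ell_n)\geq2\epsilon\log\min(1,\gamma z(s_1))+\lambda(s)\log\frac{z(s)}{z(s_1)}-\log\frac{G(s)}{G(s_1)} .$$
The right-hand side tends to $0$ as $s_1\to s$.
\end{proof}

\section{6V' model}\label{sec6v}

\subsection{Partition function and one-point function}

\subsubsection{The determinant}
Replace $\sigma$ by $s_j$ in the weights of the $j$-th column, and write $N(u,s)=N_1N_2$. The 6V' model is the U-turn model with all U-turns oriented the same way. The formula of Tsuchiya and Kuperberg \cite{Tsu,Kup}, with all row parameters sent to $u\neq0$, gives its partition function as
\begin{equation}\label{tsu}
\mathrm{const}\cdot\frac{\prod_{j=1}^nN(u,s_j)^n}{\prod_{i<j}(\cos2s_i-\cos2s_j)}\ \det_{1\leq i,j\leq n}\left(\partial_u^{i-1}\frac1{N(u,s_j)}\right).
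\end{equation}
The constant does not depend on the $s_j$. See \cite[Sections 2.4--2.5]{DF20V} for the passage from the U-turn model to the 6V' model.

Let $Z_n(s)$ be the partition function for $s_1=\dots=s_{n-1}=\sigma$ and $s_n=s$. The one-point function is $Z_n(s)/Z_n(\sigma)$. We shall express it through
\begin{equation}\label{ME}
M(s)=\cos2\al u+\cos2\al s,\qquad E(s)=\frac1{M(s)}\,\frac{\sin\al(s-\sigma)\,\sin\al(s+\sigma)}{\sin(s-\sigma)\,\sin(s+\sigma)} .
\end{equation}
Both functions are even, positive and analytic for $|s|<s_*$. As $|s|\to s_*$ we have $M\to0$ and $E\to\infty$.

\subsubsection{Three kernels}
Consider the weights
$$\mu_0(t)=\frac{\sinh\eta t}{\sinh(\pi t/2)},\qquad \mu_1(t)=\frac1{\sinh\delta t},\qquad \mu_2(t)=\frac t{\sinh\delta t}\qquad(t>0).$$
As $\eta+\delta=\frac\pi2$, we see that
\begin{equation}\label{mono}
\frac{\mu_1}{\mu_0}=\coth\eta t+\coth\delta t\ \text{ decreases},\qquad \frac{\mu_2}{\mu_0}=t\coth\eta t+t\coth\delta t\ \text{ increases}.
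\end{equation}
Recall the classical integral
$$\int_0^\infty\frac{\cosh xt\,\sinh yt}{\sinh \tau t}\,dt=\frac{\pi}{2\tau}\,\frac{\sin(\pi y/\tau)}{\cos(\pi x/\tau)+\cos(\pi y/\tau)}\qquad(|x|+|y|<\tau).$$
For $\tau=\frac\pi2$, $y=\eta$ and $x=u\mp s$, it equals $c/(2N_1)$ and $c/(2N_2)$. Subtracting gives the first formula below. The second is the case $\tau=\delta$, and the third is the $u$-derivative of the second. For $|s|<s_*$,
\begin{align*}
K_0(u,s)&:=\int_0^\infty\sinh ut\,\sinh st\ \mu_0(t)\,dt=\frac{c\,\sin2u\,\sin2s}{4N(u,s)},\\
K_1(u,s)&:=\int_0^\infty\cosh ut\,\sinh st\ \mu_1(t)\,dt=\frac{\al\sin2\al s}{M(s)},\\
K_2(u,s)&:=\int_0^\infty\sinh ut\,\sinh st\ \mu_2(t)\,dt=\frac{2\al^2\sin2\al u\,\sin2\al s}{M(s)^2}.
\end{align*}
Up to factors depending on a single variable, $K_0$ is the kernel in \eqref{tsu}, $K_1$ is the Cauchy kernel in $\cos2\al u$ and $\cos2\al s$, and $K_2$ is its square.

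\subsubsection{Counting zeros}
Let $\cW=\{\bt:0<t_1<\dots<t_n\}$. This set is convex, and is closed under the coordinatewise minimum $\wedge$ and maximum $\vee$. For functions $h_1,\dots,h_m$, write $[h_1,\dots,h_m]$ for the function $\det(h_i(t_j))$ of $m$ variables. Set
$$f_i=\partial_u^{i-1}\sinh ut,\qquad \tilde f_i=\partial_u^{i-1}\cosh ut,\qquad g_i=\partial_\sigma^{i-1}\sinh\sigma t,\qquad g_*=\sinh st .$$
We abbreviate $[f]=[f_1,\dots,f_n]$, and likewise $[\tilde f]$ and $[g]$.

\begin{lemma}\label{signs}
Assume that $u,\sigma,s\neq0$ and $s\neq\pm\sigma$. Then $[f]$, $[\tilde f]$ and $[g]$ do not vanish on $\cW$, and:
\begin{enumerate}
\item[(a)] $\partial_{t_j}\partial_{t_k}\log|[f]|>0$ and $\partial_{t_j}\partial_{t_k}\log|[g]|>0$ for $j\neq k$;
\item[(b)] $|[\tilde f]/[f]|$ decreases in each variable;
\item[(c)] $\Phi=[g_1,\dots,g_{n-1},g_*]/[g]$ either increases in all variables or decreases in all variables.
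\end{enumerate}
\end{lemma}

\begin{proof}
Zeros are counted with multiplicity. By Rolle's theorem, a nonzero real exponential polynomial $\sum_\beta P_\beta(t)e^{\beta t}$ has fewer than $\sum_\beta(1+\deg P_\beta)$ real zeros. Consider any of the families
$$(f_i)_{i\leq n},\qquad(\tilde f_i)_{i\leq n},\qquad(g_i)_{i\leq n-1},\qquad(g_i)_{i\leq n},\qquad(g_1,\dots,g_n,g_*),$$
and let $m$ be its size. A nontrivial linear combination is nonzero, is odd or even, and has fewer than $2m$ real zeros. So it has at most $m-1$ positive zeros. In particular, the determinant of the family has a constant sign on increasing positive arguments.

(a) Fix $\bt\in\cW$, and let $L_1,\dots,L_n$ be the basis of the span of the $f_i$ with $L_j(t_j)=1$ and $L_j(t_k)=0$ for $k\neq j$. Then $[f]$ is a constant multiple of $[L_1,\dots,L_n]$, whose matrix at $\bt$ is the identity. Therefore, at $\bt$,
$$\partial_{t_k}\log|[f]|=L_k'(t_k),\qquad \partial_{t_j}\partial_{t_k}\log|[f]|=-L_j'(t_k)L_k'(t_j)\quad(j\neq k).$$
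The $n-1$ prescribed zeros of $L_j$ are its only positive zeros, and they are simple. So for $j<k$, $L_j'(t_k)$ has sign $(-1)^{k-j}$ and $L_k'(t_j)$ has sign $(-1)^{k-j-1}$. The same argument applies to $[g]$.

(b) Define $\tilde L_k$ in the same way from the $\tilde f_i$, and let $d=L_k-\tilde L_k$. We must show that $d'(t_k)>0$. Since $L_k$ is odd and $\tilde L_k$ is even, $d(-t_k)=-2$, and $d$ vanishes at $t_k$ and at $\pm t_j$ for all $j\neq k$. But $d$ is a combination of the $t^ie^{\pm ut}$ with $i<n$. These $2n-1$ zeros are therefore simple, and there are no others. An even number of them lie in $(-t_k,t_k)$. Hence $d$ is negative just to the left of $t_k$, and $d'(t_k)>0$.

(c) Choose the coefficients in $e=g_*-\sum_{i\leq n}\beta_ig_i$ so that $e$ vanishes at $t_1,\dots,t_n$. Then $\Phi=\beta_n+[g_1,\dots,g_{n-1},e]/[g]$ identically on $\cW$. Differentiating at $\bt$ gives
$$\partial_{t_k}\Phi(\bt)=(-1)^{n-k}\,e'(t_k)\,\frac{[g_1,\dots,g_{n-1}](\bt\setminus t_k)}{[g](\bt)} .$$
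The $t_k$ are the only positive zeros of $e$ and they are simple, so the $e'(t_k)$ alternate in sign. All partial derivatives of $\Phi$ thus have the same nonzero sign. This sign is constant, because $\cW$ is connected.
\end{proof}

\subsubsection{The comparison}
We use the FKG inequality for densities \cite{FKG,KR}. Let $q$ be a probability density on $\cW$ with $q(\bx\vee\by)\,q(\bx\wedge\by)\geq q(\bx)\,q(\by)$. Then, for increasing functions $F_1,F_2$,
$$\int F_1F_2\,q\ \geq\ \int F_1\,q\ \int F_2\,q,$$
provided the three integrals converge absolutely. (To reduce to the usual statement on ${\mathbb R}^n$, extend $q$ by zero, truncate the $F_i$, and extend them monotonically.)

\begin{thm}\label{sandwich}
For all $n\geq1$ and $|s|<s_*$, the one-point function $Z_n(s)/Z_n(\sigma)$ lies between $\Psi_1(s)/\Psi_1(\sigma)$ and $\Psi_2(s)/\Psi_2(\sigma)$, where
$$\Psi_p(s)=\frac{\sin2\al s}{\sin2s}\ \frac{N(u,s)^n\,E(s)^{n-1}}{M(s)^p}.$$
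In particular, $Z_n(s)\asymp C_n(N_1N_2E)^n$.
\end{thm}

\begin{proof}
The three quantities are continuous in $(u,\sigma,s)$, so we may make the assumptions of Lemma \ref{signs}. For $p=0,1,2$, define
$$D_p(s)=\det_{0\leq i<n}\Big(\big\{\partial_u^i\partial_\sigma^jK_p(u,\sigma)\big\}_{0\leq j\leq n-2}\ \Big|\ \partial_u^iK_p(u,s)\Big),\qquad \rho_p(s)=\frac{D_p(s)}{D_p^{(n-1)}(\sigma)} .$$
Apply Andr\'eief's identity $\det\big(\int_0^\infty h_i\tilde h_j\,dt\big)=\int_\cW[h]\,[\tilde h]\,d\bt$ to the numerator and the denominator. It shows that $D_p^{(n-1)}(\sigma)\neq0$ and that $\rho_p(s)=\int_\cW\Phi\,q_p$, for the probability densities
$$q_0\propto\big|[f][g]\big|\prod_k\mu_0(t_k),\qquad q_1\propto\big|[\tilde f][g]\big|\prod_k\mu_1(t_k),\qquad q_2\propto\big|[f][g]\big|\prod_k\mu_2(t_k).$$

The density $q_0$ satisfies the FKG condition. Indeed, the parallelogram with vertices $\bx\wedge\by,\ \bx,\ \bx\vee\by,\ \by$ lies in $\cW$, and its two sides are nonnegative vectors with disjoint supports. By Lemma \ref{signs}(a), the mixed derivative of $\log q_0$ along these two vectors is nonnegative. Integrating it over the parallelogram gives the condition.

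By \eqref{mono} and Lemma \ref{signs}(b), $q_2/q_0$ increases and $q_1/q_0$ decreases. By Lemma \ref{signs}(c), $\Phi$ is monotone. The FKG inequality for $q_0$, applied to $\Phi$ and each of these two ratios, shows that
\begin{equation}\label{between}
\rho_0(s)\ \text{ lies between }\ \rho_1(s)\ \text{ and }\ \rho_2(s).
\end{equation}

It remains to identify the $\rho_p$. Each $D_p$ vanishes to order $n-1$ at $\sigma$, so $\rho_p(s)\sim(s-\sigma)^{n-1}/(n-1)!$ as $s\to\sigma$. Set
$$\Lambda(s)=\frac{N(u,s)^n}{\sin2s\,(\cos2s-\cos2\sigma)^{n-1}} .$$
The three functions $\Lambda\rho_p$ then have the same nonzero limit at $\sigma$. By \eqref{tsu}, $\Lambda\rho_0$ is a constant multiple of $Z_n$. For $p=1,2$, expansion along the last column gives
$$D_p(s)=\sin2\al s\ \frac{P(\cos2\al s)}{M(s)^{n-1+p}}$$
with a polynomial $P$ of degree at most $n-1$. The zero at $\sigma$ forces $P(x)\propto(x-\cos2\al\sigma)^{n-1}$. So $\Lambda\rho_p$ is a constant multiple of $\Psi_p$. Multiply \eqref{between} by $\Lambda(s)$ and divide by the common limit.
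\end{proof}

\subsection{Refined partition functions}

If the path enters the last column at height $k$, this column has weights of type $b$ below $k$, of type $c$ at $k$, and of type $a$ above $k$. Hence
$$Z_n(s)\asymp(a_1a_2)^n\sum_kZ_{n,k}(r_1r_2)^{k/2}.$$
By Theorem \ref{sandwich}, (H1) holds with
\begin{equation}\label{TG6}
T=\sqrt{r_1r_2},\qquad G=b_1b_2E .
\end{equation}

\subsection{Paths}

Let $s\in J$, and give the weight $z=r_3$ to each horizontal step. By \eqref{two}, we have $a_{i3}-b_{i3}z=c\,a_i/a_3>0$ for $i=1,2$, so the geometric series over horizontal runs converge. The starting row contributes $c/(a_{i3}-b_{i3}z)=a_3/a_i$ to $\sum_\ell Y_{k,\ell}z^\ell$. Each of the $k-1$ rows below it is crossed either straight or with two turns. By \eqref{two} again, it contributes
$$\frac{b_{i3}}{a_{i3}}+\frac{c^2z}{a_{i3}(a_{i3}-b_{i3}z)}=\frac{b_{i3}a_i+c\,b_3}{a_{i3}a_i}=r_i .$$
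The rows alternate between $i=1$ and $i=2$, so (H2) holds.

\subsection{Arctic curves}

Put $w=v+\xi$. In the variables of \cite{DF},
\begin{gather*}
N_1=\sin(u-w-\eta)\sin(u-w+\eta),\qquad N_2=\sin(u+w-\eta)\sin(u+w+\eta),\\
N_3=\sin\xi\,\sin(\xi-2\eta),\qquad N_1+N_2=\cos2\eta-\cos2u\cos2w,\\
b_1b_2E\ \propto\ \frac{\sin(u-w-\eta)\,\sin(u+w+\eta)\,\sin\al\xi\,\sin\al(\xi+2v+2\eta)}{\sin\xi\,\sin(\xi+2v)\,\sin\al(u-w-\eta)\,\sin\al(u+w+\eta)} .
\end{gather*}
By \eqref{logr}, the function $\kappa=(\log b_1b_2E)'/(\log r_1r_2)'$ is therefore
\begin{equation}\label{kappa}
\begin{split}
\kappa=\frac{N_1N_2}{c\,(N_1+N_2)}\Big\{&\cot(u-w-\eta)+\cot\xi+\cot(\xi+2v)-\cot(u+w+\eta)\\
&-\al\cot\al(u-w-\eta)-\al\cot\al\xi\\
&-\al\cot\al(\xi+2v+2\eta)+\al\cot\al(u+w+\eta)\Big\}.
\end{split}
\end{equation}

As in \cite{DF}, the South-East (SE) branch is defined by applying the Tangent Method to a second family of paths. It is obtained by exchanging occupied and empty vertical edges, and then applying the reflection $(x,y)\mapsto(x,2n-y)$.

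\begin{thm}\label{thm6v}
For the 6V' model in the Disordered regime, the Tangent Method yields the lines with
$$A=\frac{2N_1N_2}{N_3(N_1+N_2)},\qquad B=2\kappa\qquad(\eta+|u|-v-\pi<\xi<0).$$
The NE branch is their envelope $(X,Y)$, given by \eqref{envelope}. The SE branch is $(X^*,2-Y^*)$, where $*$ is the substitution $(u,v)\mapsto(-u,-\pi-v)$, applied also to the range of $\xi$.
\end{thm}

\begin{proof}
We have proved (H1) and (H2). As $s\to\sigma$, $G$ is analytic and positive while $N_3\to0$. As $s\to-s_*$, $b_1b_2$ and $r_3$ have finite positive limits while $E\to\infty$. This is (H3). Proposition \ref{tm} and \eqref{logr} now give $A$ and $B$.

The envelope is well defined, because $A'>0$. Indeed, $(\log N_i)'=-\cot(\theta_i-s)-\cot(\theta_i-s+2\eta)$ increases with $\theta_i$, so that
\begin{equation}\label{Nmono}
(N_i/N_j)'>0\quad\text{if }\theta_i>\theta_j .
\end{equation}
Here $A=2/(N_3/N_1+N_3/N_2)$ and $\theta_3<\theta_1,\theta_2$.

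The second family of paths is again a 6V' model, with $a_{i3}$ and $b_{i3}$ exchanged. This exchange is the substitution $(u,\sigma)\mapsto(-u,-\sigma)$. Reflecting back gives the SE branch.
\end{proof}

\begin{example}
For $\eta=\frac\pi4$ and $u=\sigma=0$, we find $T=\tan(\frac\pi4-\xi)$, $z=-\tan\xi$ and $G=(1+T)^2/4$. Thus $A=-\cot2\xi$ and $B=1-\tan\xi$. The envelope $(\cos2\xi-1,\,1-\sin2\xi)$ lies on the circle found in \cite{PR}.
\end{example}

\section{20V model with DWBC3}\label{sec20v}

\subsection{Partition function and refined partition functions}

Let $Z_n^{20V}(s)$ be the 20V partition function with $\sigma$ replaced by $s$ in the last column. The Yang--Baxter equation relates it to the 6V' partition function $Z_n(s)$ \cite[Section 2.3]{DF20V}:
\begin{equation}\label{rel20}
Z_n^{20V}(s)=C_n\,b_1^{\,n-1}a_2^{\,n}\,Z_n(s).
\end{equation}
In the last column, the vertices above the entry point have weight $a_{12}a_1a_2$, and those below it have weight $a_{12}b_1b_2$. Hence
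$$Z_n^{20V}(s)\asymp(a_{12}a_1a_2)^{2n}\sum_kZ^{20V}_{n,k}(r_1r_2)^k.$$
By Theorem \ref{sandwich}, the estimate (H1) holds for all $|s|<s_*$, with
\begin{equation}\label{TG20}
T=r_1r_2,\qquad G=r_1\,b_1b_2E=T\,b_1a_2E .
\end{equation}
Note that $a_1(-s)=b_2(s)$ and $a_2(-s)=b_1(s)$. Consequently
\begin{equation}\label{even}
T(-s)=1/T(s),\qquad G/T\ \text{ is even}.
\end{equation}

\subsection{Paths}

\begin{lemma}\label{path20}
For the 20V model, {\rm (H2)} holds with $z=r_2r_3$ and $T=r_1r_2$.
\end{lemma}

\begin{proof}
Let $R_{ij}$ be the $3\times3$ matrix that acts as $\frac1{a_{ij}}\left(\begin{smallmatrix}b_{ij}&c\\c&b_{ij}\end{smallmatrix}\right)$ on the coordinates $i,j$ and fixes the remaining one. The resolution of a 20V vertex into three 6V vertices \cite{Kel} reads $\Omega=R_{12}R_{13}R_{23}$. To check it, multiply out $\omega_0R_{12}R_{13}R_{23}$. The entries on and below the diagonal are the $\omega_i$ as defined. Those above it are
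$$c\,(c\,b_{12}+b_{23}a_{13}),\qquad c\,(b_{12}b_{23}+c\,a_{13}),\qquad c\,(c\,b_{23}+b_{12}a_{13}),$$
and they equal $\omega_5,\omega_4,\omega_2$ by \eqref{ptolemy}.

By \eqref{two}, $R_{ij}$ sends $(r_j/a_i,\,1/a_j)$ to $(1/a_i,\,r_i/a_j)$. Applying $R_{23}$, $R_{13}$ and $R_{12}$ in turn, we get
$$\phi:=\Big(\frac{r_2r_3}{a_1},\frac{r_3}{a_2},\frac1{a_3}\Big)\mapsto\Big(\frac{r_2r_3}{a_1},\frac1{a_2},\frac{r_2}{a_3}\Big)\mapsto\Big(\frac{r_2}{a_1},\frac1{a_2},\frac{r_1r_2}{a_3}\Big)\mapsto\Big(\frac1{a_1},\frac{r_1}{a_2},\frac{r_1r_2}{a_3}\Big).$$
So $\zeta_i(\Omega\phi)_i=\phi_i$ for $\zeta=(z,z/T,1/T)$. The positive numbers $P_{ij}=\zeta_i\Omega_{ij}\phi_j/\phi_i$ are therefore the transition probabilities of a Markov chain on the three directions.

Start this chain in direction $1$. A path counted by $Y_{k,\ell}$ has probability equal to its weight times $z^\ell T^{-k}\,\zeta_1\phi_3/(\zeta_3\phi_1)$. Thus $T^{-k}\sum_\ell Y_{k,\ell}z^\ell$ is a constant multiple of the probability that the $k$-th non-horizontal step is vertical. This probability lies between $\min_iP_{i3}>0$ and $1$.
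\end{proof}

\subsection{Arctic curves}

The SE branch is defined by the shear transformation of \cite{DDG,DF}. One exchanges occupied and empty vertical edges, applies $(x,y)\mapsto(x,2n-x-y)$, and uses the Tangent Method for the resulting paths.

\begin{thm}\label{thm20v}
For the 20V-DWBC3 model in the Disordered regime, the Tangent Method yields the lines with
$$A=\frac{N_1(N_2+N_3)}{N_3(N_1+N_2)},\qquad B=\kappa+\frac{N_2}{N_1+N_2}\qquad(\eta+u-v-\pi<\xi<0).$$
Here $\kappa$ is given by \eqref{kappa}, and $N_2+N_3=\cos2\eta-\cos(u+v+\eta)\cos(u+v-\eta+2\xi)$. The NE branch is their envelope $(X,Y)$. The SE branch is $(X^*,2-X^*-Y^*)$, where $*$ is the substitution $(u,v)\mapsto(u,-\pi-v)$, applied also to the range of $\xi$.
\end{thm}

\begin{proof}
We have proved (H1) and (H2). Since $u>0$, both $a_2$ and $r_2$ have finite positive limits at $-s_*$, and (H3) follows as before. Proposition \ref{tm} and \eqref{logr} give $A$ and $B$. Moreover $A=(1+N_2/N_3)/(1+N_2/N_1)$ and $\theta_3<\theta_2<\theta_1$, so $A'>0$ by \eqref{Nmono}.

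The shear transformation preserves the domain, and exchanges horizontal and diagonal steps. It exchanges $\omega_0$ with $\omega_1$ and $\omega_2$ with $\omega_4$, and fixes the other weights. The new weights are thus those of the parameters $(u,-\sigma)$, and Lemma \ref{path20} applies to them.

The new paths enter the domain diagonally, so (H1) must be checked again. Their refined partition functions are exactly $Z^{20V}_{n,2n-k}$. By \eqref{even} and the estimate (H1) at the point $-s$,
$$\sum_kZ^{20V}_{n,2n-k}T(s)^k=T(s)^{2n}\sum_kZ^{20V}_{n,k}T(-s)^k\asymp C_n\big(T(s)^2G(-s)\big)^n=C_nG(s)^n .$$
The functions $T$ and $G$ do not change under $\sigma\mapsto-\sigma$. So Proposition \ref{tm} applies with the functions $T,z,G$ of the parameters $(u,-\sigma)$. Undoing the transformation gives the SE branch.
\end{proof}

\begin{remark}
Our $B$ is the quantity $2\kappa_{20V}$, as defined by a logarithmic derivative in \cite[Section 5.2.4]{DF}. The expanded form printed there has $N_1$ in place of $N_2$ in the numerator of the last term. This is a misprint: the horizontal tangent would then be $y=1$ instead of the top boundary $y=2$.
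\end{remark}

\section{Aztec triangle domino tilings}\label{secdt}

\subsection{Refined partition functions}

Take $\eta=u=\frac\pi8$ and $\sigma=0$, so that all the $\omega_i$ are equal, $s=\xi$ and $J=(-\frac\pi4,0)$. We normalize the $\omega_i$ to $1$. Domino tilings of the Aztec triangle are encoded by non-intersecting paths with the same three steps, and $Y_{k,\ell}$ is that of the uniform 20V model. Let $Z^{DT}_{n,k}$ count the tilings whose top path enters the last column at height $k$, with heights numbered from $1$. It is shown in \cite{DF20V} that
\begin{equation}\label{reldt}
Z^{DT}_{n,k}=Z^{20V}_{n,n+k-1}+Z^{20V}_{n,n+k}\qquad(1\leq k\leq n).
\end{equation}

\subsection{Arctic curve}

\begin{thm}\label{thmdt}
For uniform domino tilings of the Aztec triangle, the Tangent Method yields the lines with
$$A=-\cot2\xi,\qquad B=B^{20V}-1\qquad(-\tfrac\pi4<\xi<0),$$
where $B^{20V}$ is the function $B$ of Theorem \ref{thm20v}.
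\end{thm}

\begin{proof}
Let $T,G$ be as in \eqref{TG20}. By Lemma \ref{chernoff}, the analytic function $B^{20V}-1=(\log(G/T))'/(\log T)'$ is non-increasing on $|s|<s_*$. Since $G/T$ is even and non-constant, this function vanishes at $0$ but not identically. Hence $B^{20V}>1$ on $J$.

By Lemma \ref{chernoff} again, the terms with $k<n$ are a vanishing fraction of $\sum_kZ^{20V}_{n,k}T^k$ for $s\in J$. So \eqref{reldt} gives
$$\sum_kZ^{DT}_{n,k}T^k\asymp T^{-n}\sum_{k\geq n}Z^{20V}_{n,k}T^k\asymp C_n(G/T)^n .$$
This is (H1) with $G/T=b_1a_2E$ in place of $G$, and (H2), (H3) hold as before. Finally $z=-\tan\xi$ and $T=\tan(\frac\pi4-\xi)$, and \eqref{AB} gives the result.
\end{proof}

In \cite{DF} the same parametrization is then continued analytically to $\xi\geq-\frac{3\pi}8$, by appeal to the general theory of dimers. That step lies outside the Tangent Method, and we add nothing to it.

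\section{Conclusion}

In all three models, the slope and the intercept of the tangent lines are the logarithmic derivatives \eqref{AB} of explicit products of sines. The only input on the interacting system is Theorem \ref{sandwich}. It determines the one-point function up to a bounded factor, and so proves and sharpens the exponential rate stated in \cite[Theorem 4.11]{DF}. Because it holds for both signs of $\xi$, it also removes the assumption, made in \cite{DF} for the SE branch of the 20V model, that the direction of the starting steps does not matter.

It remains to prove that these envelopes bound the frozen regions. The probabilistic method of \cite{LZ} does this on the square, starting from a partition function with one modified row and one modified column. It would be interesting to know whether the comparison used here can supply the corresponding estimate for the reflecting boundary.

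\end{document}
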